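# A short, self-contained proof that planar tilings have local rules exactly when their slope is computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernique and Sablik proved that a planar $n\to d$ tiling admits coloured local rules if and only if its slope is computable. Their proof rests on the simulation theorem for effective subshifts, followed by a ribbon construction and two inductions. We give an elementary proof that uses none of these. The geometry is one argument, valid for all $n$ and $d$. The simulation theorem is replaced by two circle rotations and a recursion with five rules, encoded in tiles by Kari's averaging method. The resulting rules lose an arbitrarily small amount of thickness.

## 1. Statement and background

Fix pairwise non-collinear vectors $v_1,\dots,v_n\in\mathbb R^d$ with $n>d$. This forces $d\ge2$. A *tile* is a translate of the parallelotope spanned by $d$ independent vectors $v_i$, and the set of their indices is its *type*. A *tiling* is a face-to-face tiling of $\mathbb R^d$ by tiles. All norms are sup norms.

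A *lift* of a tiling is a continuous map $\ell:\mathbb R^d\to\mathbb R^n$ that is affine on each tile and sends each edge vector $v_i$ to the basis vector $e_i$. It is unique up to an additive constant. Let $V\subset\mathbb R^n$ be a $d$-dimensional subspace. The tiling is *planar*, with *slope* $V$ and *thickness* at most $w$, if some lift has its image in $V+[0,w]^n$. The slope is *computable* if it has a basis with computable coordinates.

*Local rules* consist of finitely many coloured tiles and a list of the ways in which two of them may touch, up to translation. They *allow* a tiling if it can be coloured in accordance with the list. A planar tiling of slope $V$ *admits local rules* if some local rules allow at least one tiling, and allow only tilings of slope $V$ and uniformly bounded thickness.

The integer "width" used in [FS12] differs from the thickness by at most 2, so it gives the same notions.

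**Theorem.** *A planar tiling admits local rules if and only if its slope $V$ is computable. Moreover, if $V$ is computable, then for all $w,\varepsilon>0$ there are local rules that allow every tiling of slope $V$ and thickness at most $w$, and allow only tilings of slope $V$ and thickness at most $w+\varepsilon$.*

### Previous work

The equivalence is the main theorem of Fernique and Sablik [FS12]. Their later paper [FS19] also treats sets of slopes, which we do not consider here. These are the only proofs I know.

Both rely on the theorem of Aubrun–Sablik [AS] and Durand–Romashchenko–Shen [DRS]: repeating the configurations of an effective subshift along one more dimension gives a sofic subshift. That theorem is proved by building hierarchies of computation zones or of self-simulating tiles; see [CGPV] for a recent general treatment. From it, [FS12] passes to quasi-Sturmian subshifts and then to the ribbons of $3\to2$ tilings, and concludes by inductions on the codimension and on the dimension.

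Simple direct constructions are known for special numbers. For example, Kari, Labbé and Mostert [KLM] realize quadratic irrationals as densities of stripes in Wang tilings.

### What is new

The contribution is the proof. It goes through one statement about one real number. By an *SFT* on $\mathbb Z^d$ we mean the set of all configurations over a finite alphabet whose patterns on the unit cubes $x+\{0,1\}^d$ belong to a given list.

**Ruler Proposition.** *For every computable $\alpha\in\mathbb R$ there is a nonempty SFT on $\mathbb Z^2$, whose symbols carry integer labels, with the following property. For each configuration there is a function $f:\mathbb Z\to\mathbb R$ such that, for all $t$, every cell of row $t$ has label $f(t+1)-f(t)$, and*
$$0\le t\alpha-f(t)\le1 .$$

There are two independent simplifications.

1. Section 2 deduces the Theorem from this proposition directly, without ribbons, combinatorics on words or induction. It also gives the bound $w+\varepsilon$. In comparison, [FS12] obtains width 4 for $3\to2$ tilings and no explicit bound in general.
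2. The proposition is a special case of the simulation theorem, but Sections 3 and 4 prove it from scratch, with no hierarchy of tiles.

Several ideas are borrowed:

- Recording in the colours a bounded difference from a reference configuration appears, one ribbon at a time, in [FS12].
- The encoding of affine maps in tiles (Lemma 2) is Kari's [K96, K07].
- Storing stacks in real numbers is classical; see [Mo].
- Recursive calls as a substitute for an initial state are due to Hooper [Ho]. Our recursion is modelled on the later versions in [KO, COT]; see also [Je].
- Undoing a computation by keeping a log is due to Bennett [Be].

Kari [K07] combined his encoding with Hooper's theorem to reprove the undecidability of the domino problem. The added idea here is to read a real parameter through a circle rotation. A rotation needs no initialization, so all recursive calls can share it. No result of these papers is used without proof.

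## 2. The Theorem follows from the Ruler Proposition

**Lemma 1.** *We may assume that all $v_i$ lie in $\mathbb Z^d$.*

*Proof.* Choose rational vectors $v_i'$ close to the $v_i$, and keep the same set of tile types. We can arrange that, for each type $I$, the linear map $v_i\mapsto v_i'$ $(i\in I)$ and its inverse are within $1/2$ of the identity.

Given a tiling, let $h$ be its lift followed by the linear map $e_i\mapsto v_i'$. Then $h-\mathrm{id}$ is $\frac12$-Lipschitz on each tile, hence on $\mathbb R^d$. By the contraction principle, $h$ is a homeomorphism. It carries the tiling to a tiling with edge vectors $v'_i$, whose lift has the same image. Exchanging the roles of $v$ and $v'$ gives the inverse correspondence.

This correspondence preserves slopes, thicknesses, types and coincidences of vertices, so it transports local rules in both directions. Finally, clear denominators. ∎

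From now on, tilings are translated so that their vertices lie in $\mathbb Z^d$.

Let $p:\mathbb R^n\to\mathbb R^d$ be the integer linear map $e_i\mapsto v_i$. For any lift $\ell$, the map $p\circ\ell$ is a translation. So if $V$ is the slope of a tiling, all of $\mathbb R^d$ is within bounded distance of $p(V)$, and $p|_V$ is bijective. Put
$$L=(p|_V)^{-1},\qquad W=(\mathrm{id}-Lp)\,[0,w]^n\ \subset\ V+[0,w]^n .$$
The columns of the matrix $L$ form a basis of $V$. If the columns of $P$ form any basis of $V$, then $L=P(pP)^{-1}$. Hence $V$ is computable if and only if $L$ is.

Suppose that a lift $\ell$ has its image in $V+[0,w]^n$. By adding a vector of $V$, we can arrange that $p\circ\ell=\mathrm{id}$. Since $\mathrm{id}-Lp$ vanishes on $V$, we get
$$\ell(x)-Lx=(\mathrm{id}-Lp)\,\ell(x)\in W\qquad\text{for all }x. \tag{1}$$

### A computable slope has local rules

We use rulers to draw an approximation $g$ of $L$, and we write $\ell-g$ on the vertices of the tiling.

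**The reference function.** Fix an integer $N\ge(2d+1)/\varepsilon$. For each entry $L_{ij}$, take a ruler for $\alpha=NL_{ij}$. Lay it in $\mathbb Z^d$, with $x_j$ as its row number and any other coordinate as its column number. Require it to be constant in the remaining $d-2$ directions.

The product of these $nd$ layers is a nonempty SFT $X$. For a configuration of $X$, let $f_{ij}$ be the functions given by the proposition. Define $g:\mathbb Z^d\to\mathbb R^n$ by $g(x)_i=\frac1N\sum_j f_{ij}(x_j)$. Then
$$Lx-g(x)\in[0,d/N]^n. \tag{2}$$
The increments of $g$ along lattice edges lie in $\frac1N\mathbb Z^n$ and can be read from the labels.

**The rules.** The *halo* of a tile is the set of vertices of the closed unit lattice cubes that meet it. For each edge of each tile type, fix a lattice path in the halo joining the ends of that edge. Let $D$ be the finite set
$$D=\tfrac1N\mathbb Z^n\cap\big(W+[0,(d+1)/N]^n\big).$$
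A *colour* of a tile consists of a pattern on its halo that obeys the rules of $X$, together with a vector $\delta(x)\in D$ at each vertex $x$ of the tile. On each edge $[x,x+v_i]$ we require
$$\delta(x+v_i)-\delta(x)=e_i-\big(g(x+v_i)-g(x)\big), \tag{3}$$
where the increment of $g$ is read from the pattern along the fixed path. There are finitely many colours. Two coloured tiles may touch if their data agree wherever both are defined.

**Every tiling of slope $V$ and thickness at most $w$ is allowed.** Take a lift satisfying (1) and any configuration of $X$. By (1) and (2), the values of $\ell-g$ at the vertices lie in $W+[0,d/N]^n$. They also lie in a single coset of $\frac1N\mathbb Z^n$. So for some constant $s\in[0,1/N]^n$, the function $\delta=\ell-g+s$ takes its values in $D$. It satisfies (3).

**Every allowed tiling has slope $V$ and thickness at most $w+\varepsilon$.** The tiles whose halo contains a lattice point $x$ are those that meet the connected set $x+[-1,1]^d$. Any two of them are joined by a chain of touching tiles that also meet this set, so they agree on the symbol at $x$. Every unit cube lies in some halo. The patterns therefore glue to a configuration of $X$.

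By (3), $\delta+g$ coincides on the vertices with a lift $\ell$. By (2), at every vertex
$$\ell(x)=Lx+\delta(x)-\big(Lx-g(x)\big)\ \in\ V+\Big[-\frac dN,\ w+\frac{d+1}N\Big]^n .$$
This set is convex, so it contains the whole image of $\ell$. ∎

### Local rules force a computable slope

This is a compactness argument, as in [FS12, FS19]. Let $w$ bound the thickness of the allowed tilings, and fix an integer $C\ge\operatorname{diam}W$. Let $\xi$ be a standard basis vector of $\mathbb R^d$ and let $k\ge1$. We compute $L\xi$ to within $3C/k$.

For $r\ge k$, list the legally coloured face-to-face patches with integer vertices that cover $[-r,r]^d$ and whose tiles all meet this cube. In each patch, compute the rational vector $\ell(k\xi)-\ell(0)$ by following the segment $[0,k\xi]$ through the tiles. Let $E_r$ be the finite set of results.

The sets $E_r$ decrease. By König's lemma, they are eventually equal to the set $E$ of values that occur in allowed tilings of $\mathbb R^d$. The set $E$ is nonempty, and by (1) it lies within distance $C$ of $kL\xi$.

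So we can increase $r$ until $\operatorname{diam}E_r\le2C$. As $E_r\supset E$, any element of $E_r$ is then within $3C$ of $kL\xi$. Divide it by $k$. ∎

## 3. Rulers from affine automata

An *affine automaton* with $r$ registers is a finite directed graph in which each edge $\gamma$ carries an affine map $\varphi_\gamma(z)=M_\gamma z+\mu_\gamma$ of $\mathbb R^r$ with rational coefficients. A *run* is a path $(\gamma_t)$ together with points
$$z_t\in[0,1]^r,\qquad z_{t+1}=\varphi_{\gamma_t}(z_t).$$
Thus an edge can be taken only if all registers stay in $[0,1]$. There is no initial condition.

**Lemma 2 (Kari).** *If an affine automaton has an infinite run, then there is a nonempty SFT on $\mathbb Z^2$ with the following property. In each configuration, all cells of row $t$ display the same edge $\gamma_t$, and $(\gamma_t)_{t\in\mathbb Z}$ is the path of a run.*

*Proof.* Let $\Delta$ be a common denominator of all coefficients. A cell holds an edge, a vector $b\in\{0,1\}^r$, and a carry $\kappa\in\frac1\Delta\mathbb Z^r$ of norm at most $1+\max_\gamma\|M_\gamma\|$. The rules say that the edge is constant along each row, that successive rows form a path, and that
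$$\varphi_{\gamma_t}\big(b(x,t)\big)-b(x,t+1)=\kappa(x+1,t)-\kappa(x,t). \tag{4}$$

Given a configuration, average $b(x,t)$ over $0\le x<m$. By a diagonal argument there is one sequence $m\to\infty$ along which, for every $t$, these averages converge to some $z_t\in[0,1]^r$. The right side of (4) telescopes, so $\varphi_{\gamma_t}(z_t)=z_{t+1}$.

For nonemptiness, take a run indexed by $t\ge0$ and put
$$b(x,t)=\lfloor (x+1)z_t\rfloor-\lfloor xz_t\rfloor,\qquad \kappa(x,t)=M_{\gamma_t}\lfloor xz_t\rfloor+x\mu_{\gamma_t}-\lfloor xz_{t+1}\rfloor ,$$
with floors taken coordinatewise. Then (4) holds. Without the floors $\kappa$ would vanish, so $\kappa$ satisfies the required bound. This fills a half-plane, and compactness gives a configuration on $\mathbb Z^2$. ∎

The next lemma is proved in Section 4.

**Lemma 3.** *For every computable $\alpha\in[0,1]$ there is an affine automaton, with a register $a$ that no edge changes, such that an infinite run exists and every infinite run has $a=\alpha$.*

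*Proof of the Ruler Proposition.* Adding an integer to all labels adds that integer to $\alpha$, so assume $\alpha\in[0,1]$. Give the automaton of Lemma 3 one more register $u$. Replace each edge by two copies, labelled $c=0$ and $c=1$, which also perform
$$u\mapsto u+a-c .$$
At least one choice of $c$ keeps $u$ in $[0,1]$, so an infinite run still exists.

Apply Lemma 2. Every configuration comes from a run with $a=\alpha$. The label of row $t$ is therefore $\alpha+u_t-u_{t+1}$, with all $u_t\in[0,1]$. Take $f(t)=t\alpha-u_t$. ∎

## 4. Proof of Lemma 3

We build a *tester*, which halts if $a\ne\alpha$, provided it is started properly. A run may begin with arbitrary data in its registers. So we add a *scheduler*, which forces arbitrarily long, properly started tests from any starting point.

### Stacks

A register can serve as a stack over the alphabet $\{0,\dots,K-1\}$. To *push* $s$, apply $z\mapsto(z+2s)/(2K)$. To *pop* $s$, apply the inverse map.

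Pushing is always possible. Popping $s$ is possible exactly on the interval $[\frac{2s}{2K},\frac{2s+1}{2K}]$, and these intervals are disjoint. So every $z\in[0,1]$ has a well-defined *content*: the longest word, finite or infinite, that can be popped from it. Pushing and popping act on contents in the usual way. We write the top of a stack on the left. The number $0$ has content $0^\infty$.

### The tester

The tester uses the register $a$, a register $y$ and three stacks. To *read a bit* means to choose $c\in\{0,1\}$ and perform $y\mapsto y+a-c$. At least one choice is always possible. Whatever the initial value of $y$, the sum $\Sigma_i$ of the first $i$ bits read satisfies
$$|\Sigma_i-ia|\le1, \tag{5}$$
because $ia-\Sigma_i$ is the total change in $y$.

Take a deterministic Turing machine that runs the following program from a blank tape.

> For $i=1,2,\dots$: read a bit, compute an integer $q_i$ with $|q_i-i\alpha|\le1$, and halt if $|\Sigma_i-q_i|>2$.

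Keep its state on top of one stack, and the two halves of its tape on the other two. A symbol $\bot$ stands for the blank remainder of the tape and is put back whenever it is popped. What lies below $\bot$ is never consulted.

Each transition of the machine is then an *instruction*, by which we mean a fixed finite sequence of pops, pushes and maps $y\mapsto y+a-c$. A reading transition gives two instructions, one for each $c$. The halting state gives none. Call these instructions *steps*. One more instruction, *reset*, pushes the initial state, $\bot$ and $\bot$ on the three stacks.

Whatever the registers hold before a reset, the steps after it follow the program from its beginning. This gives two facts.

**(T1)** *If $a=\alpha$, then after a reset and any number of steps, another step is possible.* Indeed, (5) gives $|\Sigma_i-q_i|\le2$ for all $i$.

**(T2)** *If $a\neq\alpha$, there is a $k$, depending only on $a$, such that a reset can never be followed by $k$ steps.* Indeed, fix $i>4/|a-\alpha|$. By (5), the program halts in round $i$ at the latest. Its running time depends only on the bits read, for which there are finitely many possibilities.

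### Undoing

Add a stack, the *log*, whose alphabet is the set of instructions. Define three *commands*.

- $\mathsf R$: perform the reset and push its name on the log.
- $\mathsf S$: perform some step and push its name on the log.
- $\mathsf U$: pop a name from the log, and perform the inverses of that instruction's operations in reverse order.

Right after $\mathsf R$ or $\mathsf S$, the command $\mathsf U$ is possible, and it restores the tester's registers and the log exactly.

The *net value* of a word of commands is what remains after repeatedly deleting factors $\mathsf{RU}$ and $\mathsf{SU}$. As with matching brackets, the order of deletion does not matter. We conclude:

**(N)** *If some execution of a word takes the tester's registers and the log from $z$ to $z'$, then so does some execution of its net value.*

### The scheduler

The scheduler has two states $F,G$ and two stacks of its own, over $\{0,1,2\}$. A configuration is written $F(A,B)$ or $G(A,B)$, where $A$ and $B$ are infinite words. Exactly one of the following rules applies to each configuration.

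| Rule | Move | Commands issued |
|---|---|---|
| 1 (call) | $F(0A,B)\to F(B,1A)$ | $\mathsf R$ |
| 2 (call) | $G(A,0B)\to F(B,2A)$ | $\mathsf{UR}$ |
| 3 (turn) | $F(mA,B)\to G(mA,B)$ for $m=1,2$ | none |
| 4 (return) | $G(A,1B)\to F(B,0A)$ | $\mathsf{US}$ |
| 5 (return) | $G(A,2B)\to G(0B,A)$ | $\mathsf U$ |

Informally, a test advances in state $F$ and is undone in state $G$. The leading zeros of the first stack count the steps it may still make, and those of the second count the steps made. Between moves it calls a fresh test, whose length is its own current number of steps. The symbols 1 and 2 are return addresses.

Write $\nu(B)\in\mathbb N\cup\{\infty\}$ for the number of leading zeros of $B$.

**Lemma 4.** *If $\nu(B)<\infty$, then for every $A$:*

*(a) $F(0A,B)$ leads to $F(A,0B)$, issuing a word of net value $\mathsf S$;*

*(b) $G(A,0B)$ leads to $G(0A,B)$, issuing a word of net value $\mathsf U$.*

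*Proof.* Use induction on $j=\nu(B)$, and write $B=0^jB'$. The first move leads to $F(B,mA)$, with $m=1$ in case (a) and $m=2$ in case (b). Now apply (a) $j$ times, then rule 3, then (b) $j$ times:
$$F(0^jB',mA)\ \longrightarrow\ F(B',0^jmA)\ \longrightarrow\ G(B',0^jmA)\ \longrightarrow\ G(0^jB',mA).$$
This uses the lemma only with the words $0^imA$, $i<j$, in place of $B$. The commands issued reduce to $\mathsf S^j\mathsf U^j$, which cancels. Rule 4 or rule 5 then gives the claimed configuration. In total, the commands reduce to $\mathsf{R\,US}$, hence to $\mathsf S$, in case (a). They reduce to $\mathsf{UR\,U}$, hence to $\mathsf U$, in case (b). ∎

**Lemma 5.** *From any configuration, and for every $k$, the sequence of commands issued contains a factor of net value $\mathsf{RS}^k$.*

*Proof.* We first show that at some time the second stack has more than $k$ leading zeros. Suppose not. Consider any configuration that is reached, and let $\sigma$ be the total number of leading zeros of its two stacks.

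In state $F$, Lemma 4(a) moves zeros from the first stack to the second. By our assumption this must stop, and rule 3 then gives state $G$. In state $G$, Lemma 4(b) moves all the leading zeros of the second stack to the first. So we reach some $G(A,mB)$ with $\nu(A)=\sigma$ and $m\ne0$.

The next configuration is $F(B,0A)$ or $G(0B,A)$. Its second stack has at least $\sigma$ leading zeros, and its total is at least $\sigma+1$. Repeating the argument contradicts the assumption.

Now take a time at which the second stack has more than $k$ leading zeros. After at most one turn, rule 1 or rule 2 applies. It issues $\mathsf R$ as its last command and leads to a configuration $F(0^kA,mB)$ with $m\neq0$. Apply Lemma 4(a) $k$ times. ∎

### The automaton

The registers are $a$, $y$, the tester's three stacks, the log and the scheduler's two stacks. Start with two vertices $F$ and $G$. For each scheduler rule (with each value of $m$ in rule 3), and each choice of instructions for the commands it issues, add a separate path from the old state to the new one.

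The edges of this path perform the rule's pops, pushes and exchange of stacks, and then the operations of its commands. Each of these is a rational affine map that leaves $a$ unchanged. The graph is finite.

**Every infinite run has $a=\alpha$.** After finitely many edges the run is at $F$ or $G$. From then on it follows the scheduler and executes all the commands issued. (If a scheduler stack has finite content, extend it arbitrarily to an infinite word. The moves of the run remain valid.) By Lemma 5 and (N), the word $\mathsf{RS}^k$ can be executed with this value of $a$, for every $k$. By (T2), $a=\alpha$.

**An infinite run exists.** Start at $F$, with $a=\alpha$ and all other registers $0$. The scheduler issues $\mathsf R$ and reaches $F(0^\infty,10^\infty)$.

By Lemma 4(a), the rest of its output has arbitrarily long prefixes whose net value is a power of $\mathsf S$. An uncancelled $\mathsf U$ stays uncancelled in every extension of a word. So no prefix of the rest has a $\mathsf U$ in its net value.

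It follows that every nonempty prefix of the whole output has a net value ending in $\mathsf{RS}^i$ for some $i\ge0$. By (N), after such a prefix has been executed, the tester's registers and the log are as they would be after a word ending in $\mathsf{RS}^i$. Then $\mathsf R$ and $\mathsf U$ are possible, and $\mathsf S$ is possible by (T1). So the next command can always be executed, and the run never stops. ∎

This proves Lemma 3, and with it the Ruler Proposition and the Theorem.
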